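\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[2]{\{#1\mid #2\}}

\begin{document}
\title[Divisibility and torsion in commutative semirings]{Divisibility and torsion in finitely generated commutative semirings and semimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

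\begin{abstract}
A finitely generated commutative semiring with a unity is known to be additively almost-divisible if and only if it is torsion. We prove this without the unity, which settles a conjecture of Korbel\'a\v{r}. It follows that every finitely generated additively divisible commutative semiring is additively idempotent, as conjectured by Kepka and Korbel\'a\v{r}.

More generally, the equivalence holds for all finitely generated semimodules over a monoid semiring $\N[\C]$, provided that the commutative monoid $\C$ contains no free commutative semigroup of infinite rank. This condition on $\C$ is also necessary. We give a similar criterion for subsemigroups of torsion-free abelian groups, and we show that without commutativity the equivalence fails even for parasemifields.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the extent to which the additive semigroup of a finitely generated commutative semiring can be divisible. We complete a line of results that began with parasemifields \cite{parasemifields} and continued with semirings having a unity \cite{monoid}, and we determine the commutative monoids for which such results hold.

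A \emph{semiring} $S(+,\cdot)$ consists of a commutative semigroup $S(+)$ and a semigroup $S(\cdot)$ on the same non-empty set, related by both distributive laws. Neither a zero nor a unity is required. It is \emph{commutative} if its multiplication is, and it is a \emph{parasemifield} if $S(\cdot)$ is a group. The additive properties mentioned below are defined in Section \ref{preliminaries}.

Kepka and Korbel\'a\v{r} \cite[Section 5]{notes} listed a series of conjectures on finitely generated commutative semirings. The strongest of them, statement (A), is part (iii) below. Korbel\'a\v{r} later proposed the variants (i) and (ii) in \cite{torsion_div,div_gen} (see also \cite[Section 1]{monoid}).

\begin{conjecture}\label{conjecture}
The following hold for every finitely generated commutative semiring $S$.
\begin{enumerate}
\item[(i)] $S(+)$ is almost-divisible if and only if it is torsion.
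\item[(ii)] $S(+)$ is strongly almost-divisible if and only if it is regular and torsion.
\item[(iii)] $S(+)$ is divisible if and only if it is idempotent.
\end{enumerate}
\end{conjecture}

One-generated semirings were treated in \cite{torsion_div,div_gen}. Kala and Korbel\'a\v{r} \cite{parasemifields} proved that a commutative parasemifield which is finitely generated as a semiring is additively idempotent. The best result known to us is the main theorem of \cite{monoid}. It establishes (i) and (ii), and with them (iii), for all factors of $\N[\C]$, where $\C$ is a submonoid of $\N_0^n(+)$. All these factors have a unity, so the conjecture remained open for semirings without one. The multiplicative analogue of (iii) was recently proved by Siejwa \cite{siejwa}.

We prove all three parts of Conjecture \ref{conjecture} (Corollary \ref{conjecture_true}). They come from a statement on semimodules. Call a commutative semigroup \emph{thin} if it contains no free commutative semigroup of infinite rank. All finitely generated commutative semigroups and all subsemigroups of $\Q^n(+)$ are thin. Let $\C$ be a thin monoid and $M$ a finitely generated $\N[\C]$-semimodule. We show that either $M$ is torsion, or some generator is sent to $1$ by an additive map into a ring $\Z[1/N]$, defined on all summands of the multiples of this generator (Theorem \ref{dichotomy}). The three equivalences for $M$ follow (Theorem \ref{main-theorem}). We also find exactly which subsemirings of $\Q$ can occur in the semirings under consideration (Corollary \ref{rationals}). Together these results contain the main theorem of \cite{monoid}.

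The hypotheses are sharp. For a commutative monoid $\C$, all additively almost-divisible factors of $\N[\C]$ are torsion if and only if $\C$ is thin. For a subsemigroup $\C$ of a torsion-free abelian group, this happens if and only if $\C$ is thin and finitely generated as an ideal of itself (Theorem \ref{classification}). Commutativity is needed as well: Example \ref{noncommutative} gives a finitely generated non-commutative parasemifield containing $\Q^+$.

From \cite{monoid} we take the idea of passing to the Grothendieck group of the summands of multiples of an element, which is the unity in that paper. We form one such group for each generator and assemble these groups into a module over a ring of matrices. A simple factor of this module then replaces the convex geometry used in \cite{parasemifields,monoid}.

\section{Preliminaries}\label{preliminaries}

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $\Q^+$ for the positive rationals. Following \cite{monoid}, an element $a$ of a commutative semigroup $A(+)$ is
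\begin{itemize}
\item \emph{idempotent} if $2a=a$;
\item \emph{torsion} if it has only finitely many multiples, or equivalently, if $ta$ is idempotent for some $t\in\N$;
\item \emph{regular} if $a=a+b+a$ for some $b\in A$;
\item \emph{divisible} if $a\in nA$ for all $n\in\N$;
\item \emph{strongly almost-divisible} if $a\in pA$ for infinitely many primes $p$;
\item \emph{almost-divisible} if some multiple $ka$, $k\in\N$, is strongly almost-divisible.
\end{itemize}
The semigroup has one of these properties if all its elements do. For semirings and semimodules, these terms always refer to the addition.

\begin{remark}\label{easy}
An idempotent is divisible, so a torsion element is almost-divisible. Suppose that $a=a+b+a$ and that $ta$ is idempotent. Then $a=a+t(a+b)$, whence $a+ta=a+2ta+tb=a$. If a prime $p$ does not divide $t$ and $p\ell\equiv1\pmod t$, then $a=p(\ell a)$. Thus a regular torsion element is strongly almost-divisible. This gives the known ``if'' parts of Conjecture \ref{conjecture} in every commutative semigroup.
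\end{remark}

Throughout, $\C$ is a commutative semigroup, written multiplicatively. We put $\C^1=\C$ if $\C$ is a monoid; otherwise $\C^1$ is $\C$ with a unity adjoined. We say that $\C$ is \emph{finitely generated as an ideal} if $\C=X\C^1$ for a finite set $X\sub\C$. Monoids and finitely generated semigroups have this property. The semiring $\N[\C]$ consists of the non-empty finite formal sums of elements of $\C$, and its \emph{factors} are its homomorphic images. The Grothendieck group of a commutative semigroup $A$ is denoted by $G(A)$.

Let $\C$ be a monoid. An \emph{$\N[\C]$-semimodule} is a commutative semigroup $M(+)$ on which $\C$ acts by endomorphisms, with $1$ acting as the identity. It is \emph{generated} by $m_1,\dots,m_k$ if every element is a non-empty sum of elements $cm_j$ with $c\in\C$. For $x,m\in M$ write $x\preceq m$ if $x+z=\ell m$ for some $z\in M$ and $\ell\in\N$, and put
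$$Q_m=\set{x\in M}{x\preceq m}.$$
For the unity of a semiring $S$, this is the set $Q_S$ of \cite[Section 5]{monoid}.

\begin{lemma}\label{summands}
Let $M$ be an $\N[\C]$-semimodule and $x,y,m\in M$.
\begin{enumerate}
\item[(i)] The relation $\preceq$ is a preorder, and $x\preceq m$ implies $cx\preceq cm$ for all $c\in\C$.
\item[(ii)] We have $x+y\in Q_m$ if and only if $x,y\in Q_m$. In particular, $Q_m$ is a semigroup, and it contains every $x$ with $nx=\ell m$ for some $n,\ell\in\N$.
\item[(iii)] If the image of $m$ in $\Q\otimes_\Z G(Q_m)$ is zero, then $m$ is torsion.
\end{enumerate}
\end{lemma}
\begin{proof}
Reflexivity follows from $x+x=2x$. If $x+z=\ell y$ and $y+z'=\ell'm$, then $x+(z+\ell z')=\ell\ell'm$. The rest of (i) and (ii) is immediate from the definition.

In (iii), some multiple $\ell m$ vanishes in $G(Q_m)$, so $\ell m+y=y$ for some $y\in Q_m$. Choose $z$ and $\ell'$ with $y+z=\ell'm$. Adding $z$ gives $(\ell+\ell')m=\ell'm$.
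\end{proof}

\section{Characters of thin semigroups}\label{thin}

\begin{definition}
A sequence $c_1,c_2,\dots$ in $\C$ is \emph{independent} if distinct non-constant monomials in the $c_i$ have distinct values in $\C$. The semigroup $\C$ is \emph{thin} if it has no infinite independent sequence.
\end{definition}

Subsemigroups of a thin semigroup are thin. So are its homomorphic images, since independent sequences lift. An independent sequence contains no idempotent, so $\C^1$ is thin whenever $\C$ is. In $\Q^n(+)$ independence means linear independence. Hence all subsemigroups of $\Q^n(+)$, and consequently all finitely generated commutative semigroups, are thin.

The next two lemmas show that thinness decides whether the multiplicative maps from $\C$ to fields can produce arbitrary denominators.

\begin{lemma}\label{denominators}
Let $\C$ be thin, let $K$ be a field of characteristic zero, and let $\chi:\C\to K$ be multiplicative. Let $B$ be the subring of $K$ generated by $1$, by $\chi(\C)$, and by finitely many elements $\theta_1,\dots,\theta_k\in K$. Then there are $N\in\N$ and an additive map $\psi:B\to\Z[1/N]$ with $\psi(1)=1$.
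\end{lemma}
\begin{proof}
Choose $c_1,c_2,\ldots\in\C$, for as long as possible, so that $\chi(c_i)\neq0$ and no positive power of $\chi(c_i)$ lies in the multiplicative group generated by $\chi(c_1),\dots,\chi(c_{i-1})$. This sequence is independent. Indeed, if two distinct monomials had the same value, we could apply $\chi$ and get a contradiction at the last index where their exponents differ. So the process stops after $r\geq0$ steps. Then every element of $\chi(\C)$ has a positive power in the finitely generated ring
$$B_0=\Z[\chi(c_1)^{\pm1},\dots,\chi(c_r)^{\pm1},\theta_1,\dots,\theta_k]\sub K.$$
Hence $B'=B_0[\chi(\C)]$ is integral over $B_0$, and it contains $B$.

By the Nullstellensatz, the non-zero finitely generated $\Q$-algebra $\Q B_0$ has a unital homomorphism to the field $\overline{\Q}$ of algebraic numbers. A homomorphism to an algebraically closed field extends to any integral extension \cite[Chapter VII, Proposition 3.1]{lang}, so its restriction to $B_0$ extends to $\rho:B'\to\overline{\Q}$. Let $\mathcal O$ be the ring of algebraic integers. Choose $N$ such that $N\rho(g)\in\mathcal O$ for each of the listed generators $g$ of $B_0$. Then $\rho(B')$ is integral over $\Z[1/N]$, and so $\rho(B')\sub\mathcal O[1/N]$.

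Write $\overline{\Q}$ as the union of a chain of number fields $\Q=K_0\sub K_1\sub\cdots$, and put $\mathcal O_i=\mathcal O\cap K_i$. The additive group $\mathcal O_{i+1}/\mathcal O_i$ is finitely generated and torsion-free, so $\mathcal O_i$ is a direct summand of $\mathcal O_{i+1}$. The identity of $\mathcal O_0=\Z$ therefore extends step by step to an additive map $\mathcal O\to\Z$. Tensoring with $\Z[1/N]$ gives an additive map $\tau:\mathcal O[1/N]\to\Z[1/N]$ with $\tau(1)=1$. Take for $\psi$ the restriction of $\tau\rho$ to $B$.
\end{proof}

\begin{lemma}\label{character}
If $c_1,c_2,\dots$ is an infinite independent sequence in $\C$, then there is a multiplicative map $\chi:\C\to[0,\infty)$ with $\chi(c_n)=1/n$ for all $n\in\N$.
\end{lemma}
\begin{proof}
Let $T$ be the subsemigroup generated by the $c_n$, and let $F$ be the set of all $c\in\C$ with $c\,\C\cap T\neq\emptyset$. Then $T\sub F$, and $cd\in F$ if and only if $c,d\in F$.

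A non-trivial relation among the images of the $c_n$ in $G(F)$ would give $wf=w'f$ for some $f\in F$ and distinct monomials $w,w'$ in the $c_n$. After multiplying by an element of $\C$ we could assume that $f\in T$, contrary to independence. So these images form a basis of a free abelian subgroup of $G(F)$. The multiplicative group $(0,\infty)$ is divisible, so $c_n\mapsto1/n$ extends to a homomorphism $G(F)\to(0,\infty)$. This defines $\chi$ on $F$, and we put $\chi=0$ outside $F$.
\end{proof}

\section{Modules over rings of matrices with entries in $\Q[\C]$}\label{matrices}

In this section $\C$ is a monoid. A \emph{pattern} is a family $\D=(\D_{ij})_{1\leq i,j\leq k}$ of possibly empty subsets of $\C$ such that
$$1\in\D_{ii}\qquad\text{and}\qquad\D_{ij}\D_{j\ell}\sub\D_{i\ell}$$
for all $i,j,\ell$. Let $E_{ij}$ be the $k\times k$ matrix units over the monoid algebra $\Q[\C]$. The matrices $cE_{ij}$ with $c\in\D_{ij}$ form a $\Q$-basis of a unital subalgebra, which we denote by $\Q[\D]$. This algebra need not be commutative, finitely generated or Noetherian. Its modules are understood to be unital left modules.

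\begin{proposition}\label{module}
Let $\D$ be a pattern in a thin monoid $\C$. Let $V$ be a non-zero $\Q[\D]$-module generated by elements $v_j\in E_{jj}V$, $1\leq j\leq k$. Denote by $A_i$ the additive subgroup of $V$ generated by
$$\set{(cE_{ij})v_j}{1\leq j\leq k,\ c\in\D_{ij}}.$$
Then there are an index $s$, a number $N\in\N$ and an additive map $\lambda:A_s\to\Z[1/N]$ with $\lambda(v_s)=1$.
\end{proposition}
\begin{proof}
Put $R=\Q[\D]$. Being non-zero and finitely generated, $V$ has a simple factor module $W$. Let $w_j$ be the image of $v_j$ in $W$, and fix $s$ with $w_s\neq0$.

For every non-zero $w\in E_{ss}W$ we have $Rw=W$, and hence $(E_{ss}RE_{ss})w=E_{ss}W$. So $E_{ss}W$ is a simple module over the commutative algebra $E_{ss}RE_{ss}\cong\Q[\D_{ss}]$. The factor $K$ of this algebra by the annihilator of $E_{ss}W$ is therefore a field of characteristic zero, and $E_{ss}W=Kw_s$. Let $\chi:\D_{ss}\to K$ be the natural multiplicative map, so that $dE_{ss}$ acts on $Kw_s$ as the scalar $\chi(d)$.

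Consider an index $j$ with $w_j\neq0$. Since $w_j\in E_{jj}RE_{ss}w_s$, there is $b\in\D_{js}$ such that $y=(bE_{js})w_s\neq0$. Since $y$ generates $W$, we have $w_s\in E_{ss}RE_{jj}y$, so there is $a\in\D_{sj}$ with $(aE_{sj})y\neq0$. This says that $\chi(ab)\neq0$. We can thus define $\theta_j\in K$ by
$$(aE_{sj})w_j=\chi(ab)\theta_jw_s.$$
For any $c\in\D_{sj}$, both $ab$ and $cb$ lie in $\D_{ss}$, and the commutativity of $\C$ gives
$$(abE_{ss})(cE_{sj})=(cbE_{ss})(aE_{sj}).$$
Applying both sides to $w_j$ and dividing by $\chi(ab)$, we obtain
\begin{equation}\label{key}
(cE_{sj})w_j=\chi(cb)\theta_jw_s\qquad\text{for all }c\in\D_{sj}.
\end{equation}
For indices with $w_j=0$ put $\theta_j=0$.

Let $B$ be the subring of $K$ generated by $1$, $\chi(\D_{ss})$ and $\theta_1,\dots,\theta_k$. By \eqref{key}, the image in $W$ of any $v\in A_s$ equals $\beta(v)w_s$ for a unique $\beta(v)\in B$. The map $\beta$ is additive and $\beta(v_s)=1$. The submonoid $\D_{ss}$ of $\C$ is thin, so Lemma \ref{denominators} provides an additive map $\psi:B\to\Z[1/N]$ with $\psi(1)=1$. Put $\lambda=\psi\beta$.
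\end{proof}

\section{Almost-divisible finitely generated semimodules are torsion}\label{main}

We now attach a pattern to a finite set of generators of a semimodule.

\begin{theorem}\label{dichotomy}
Let $\C$ be a thin commutative monoid and let $M$ be an $\N[\C]$-semimodule generated by $m_1,\dots,m_k$. If $M$ is not torsion, then there are an index $s$, a number $N\in\N$ and an additive map
$$\varphi:Q_{m_s}\to\Z[1/N]\qquad\text{with}\qquad\varphi(m_s)=1.$$
\end{theorem}
\begin{proof}
By Lemma \ref{summands}(i), the sets
$$\D_{ij}=\set{c\in\C}{cm_j\preceq m_i}$$
form a pattern, and $cQ_{m_j}\sub Q_{m_i}$ for $c\in\D_{ij}$. Put $V_i=\Q\otimes_\Z G(Q_{m_i})$, and let $[x]_i$ be the image in $V_i$ of $x\in Q_{m_i}$. Each $c\in\D_{ij}$ induces a linear map $V_j\to V_i$ with $[x]_j\mapsto[cx]_i$. Let $cE_{ij}$ act on $V=V_1\oplus\dots\oplus V_k$ by this map on $V_j$ and by zero on the other summands. These operators compose as the matrices do, so $V$ is a $\Q[\D]$-module. Put $v_j=[m_j]_j$.

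Every $x\in Q_{m_i}$ is a sum of elements $cm_j$. By Lemma \ref{summands}(ii) each of them lies in $Q_{m_i}$, which means that $c\in\D_{ij}$, and then $[cm_j]_i=(cE_{ij})v_j$. Thus $[x]_i$ belongs to the group $A_i$ of Proposition \ref{module}. In particular, $v_1,\dots,v_k$ generate $V$.

The torsion elements of $M$ are closed under addition and under the action of $\C$. So some $m_i$ is not torsion, and $V\neq0$ by Lemma \ref{summands}(iii). Take $s$, $N$ and $\lambda$ from Proposition \ref{module}, and define $\varphi(x)=\lambda([x]_s)$.
\end{proof}

This yields our main result. Once (i) is known, (ii) and (iii) follow by the bounded torsion arguments of \cite{notes,monoid}, which we include.

\begin{theorem}\label{main-theorem}
Let $\C$ be a thin commutative semigroup. Let $M$ be either a finitely generated $\N[\C^1]$-semimodule or, if $\C$ is finitely generated as an ideal, a factor of the semiring $\N[\C]$. Then:
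\begin{enumerate}
\item[(i)] $M(+)$ is almost-divisible if and only if it is torsion.
\item[(ii)] $M(+)$ is strongly almost-divisible if and only if it is regular and torsion.
\item[(iii)] $M(+)$ is divisible if and only if it is idempotent.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\C=X\C^1$, then every factor of $\N[\C]$ is an $\N[\C^1]$-semimodule generated by the image of $X$. So in both cases $M$ is a semimodule with finitely many generators $m_1,\dots,m_k$. By Remark \ref{easy}, only the ``only if'' parts need proof.

(i) Suppose that $M$ is not torsion, and take $s$, $N$ and $\varphi$ from Theorem \ref{dichotomy}. Let $\ell m_s=px$, where $\ell\in\N$, $p$ is a prime and $x\in M$. Then $x\in Q_{m_s}$ and $\ell/p=\varphi(x)\in\Z[1/N]$, so $p$ divides $\ell N$. For each $\ell$ there are only finitely many such primes. Hence $m_s$ is not almost-divisible.

In (ii) and (iii), $M$ is torsion by (i). Choose $t\in\N$ such that all $tm_j$ are idempotent. Then $tx$ is idempotent for every $x\in M$.

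(ii) Given $a\in M$, write $a=px$ with a prime $p>t$. Then $ta=tx$, and so $a+ta=(p-t)x+tx+tx=a$. Thus $a=a+(2t-1)a+a$ is regular.

(iii) Every element has the form $tx$, and is therefore idempotent.
\end{proof}

\begin{corollary}\label{conjecture_true}
All three parts of Conjecture \ref{conjecture} are true.
\end{corollary}
\begin{proof}
Let $\C$ be the subsemigroup of $S(\cdot)$ generated by a finite set of generators of $S$. Then $\C$ is thin and finitely generated as an ideal, and $S$ is a factor of $\N[\C]$.
\end{proof}

\begin{corollary}\label{rationals}
The following are equivalent for a subsemiring $T$ of $\Q$.
\begin{enumerate}
\item[(i)] $T$ embeds in a finitely generated commutative semiring.
\item[(ii)] $T$ embeds in a factor of $\N[\C]$ for some thin commutative semigroup $\C$.
\item[(iii)] $T\sub\Z[1/N]$ for some $N\in\N$.
\end{enumerate}
\end{corollary}
\begin{proof}
The semiring $\Z[1/N]$ is generated by $-1$ and $1/N$, so (iii) implies (i). Also, (i) implies (ii) as in the previous proof.

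Assume (ii), and regard $T$ as a subsemiring of a factor $S$ of $\N[\C]$. We may suppose that $T\neq\{0\}$, so that $T$ contains a positive number $m$. Let $M$ be the $\N[\C^1]$-subsemimodule of $S$ generated by $m$. It contains $Sm$ and is not torsion. Theorem \ref{dichotomy} gives an additive map $\varphi:Q_m\to\Z[1/N]$ with $\varphi(m)=1$. For a non-zero $u\in T$ write $u^2=\ell/n$ with $\ell,n\in\N$. Then $n(u^2m)=\ell m$ in $M$, so $u^2m\in Q_m$ and $u^2=\varphi(u^2m)\in\Z[1/N]$. Hence $u\in\Z[1/N]$.
\end{proof}

In particular, these semirings contain no subsemiring of $\Q^+$ in which infinitely many primes are invertible, which is the last part of the main theorem of \cite{monoid}. The corollary also excludes, for instance, the semiring $\set{q\in\Q}{q\geq1}$.

\section{Divisible factors of $\N[\C]$ that are not torsion}\label{sharpness}

We now test the hypotheses of Theorem \ref{main-theorem} one at a time.

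\begin{proposition}\label{not_thin}
If $\C$ is not thin, then $\N[\C]$ has a divisible factor that is not torsion.
\end{proposition}
\begin{proof}
The map $\chi$ of Lemma \ref{character} extends to a semiring homomorphism $\N[\C]\to\R$. Its image contains $1/n$ for all $n\in\N$, so it is divisible and not torsion.
\end{proof}

\begin{proposition}\label{not_fg}
Let $\C$ be a thin subsemigroup of an abelian group whose torsion part is countable. If $\C$ is not finitely generated as an ideal, then $\N[\C]$ has a divisible factor that is not torsion.
\end{proposition}
\begin{proof}
The group generated by $\C$ has finite torsion-free rank, since $\C$ is thin. So it is countable. Also $1\notin\C$, since a monoid is a principal ideal of itself. Write $c\mid d$ if $d\in c\,\C^1$, and put $X=\C\setminus\C\C$.

Suppose first that $X$ is infinite. Map $X$ onto $\Q$ and send $\C\C$ to $0$. This defines a homomorphism of $\N[\C]$ onto the ring $\Q(+)$ with zero multiplication, which is the required factor.

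From now on let $X$ be finite. Then the set $Y=\C\setminus X\C^1$ is non-empty. It is contained in $\C\C$, and it contains every divisor in $\C$ of each of its elements. For $y\in Y$ let $\Gamma_y$ be the group generated by the divisors of $y$. Fix $a\in Y$ for which $\Gamma_a$ has the least rank.

\smallskip
\emph{Step 1. For every $e\in\C$ there is $h(e)\in\N$ with $e^{h(e)}\nmid a$.}
Suppose that all powers of $e$ divide $a$. Then $e\in Y$ and $\Gamma_e\sub\Gamma_a$, so these groups have the same rank. Hence some positive power of $a$ equals $fg^{-1}$, where $f$ and $g$ are products of divisors of $e$. It follows that $a\mid f\mid e^r$ for some $r\in\N$. But $e^{r+1}\mid a$, so $e^{r+1}\mid e^r$. This gives $1\in\C$, a contradiction.

\smallskip
Let $(c_i,n_i)$, $i\in\N$, enumerate all pairs consisting of a divisor $c_i\in\C$ of $a$ and an integer $n_i\geq2$.

\smallskip
\emph{Step 2. There are factorizations $c_i=e_if_i$ with $e_i,f_i\in\C$ such that distinct monomials in the $e_i$ whose values divide $a$ have distinct values.}
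Here the constant monomial $1$ is allowed. Assume that $e_1,\dots,e_{i-1}$ have been chosen with this property. By Step 1, the set $W$ of values of monomials in $e_1,\dots,e_{i-1}$ that divide $a$ is finite. Every divisor of $a$ in $\C$ lies in $\C\C$, so we can write
$$c_i=bd_0,\qquad d_0=d_1g_1,\qquad d_1=d_2g_2,\qquad\dots$$
with all factors in $\C$. Each $e=bd_j$, $j\geq1$, satisfies $c_i\in e\,\C$.

If such an $e$ fails as a choice of $e_i$, then, by cancellation and the induction hypothesis, $e^rw=e^{r'}w'\mid a$ for some $r>r'\geq0$ and $w,w'\in W$. As $b^r\mid a$, we have $r<h(b)$. Thus $e^t\in WW^{-1}$ for some $t$ with $1\leq t<h(b)$. For each fixed $t$ the elements $(bd_j)^t$ are pairwise distinct, because $1\notin\C$. So only finitely many $j$ fail, and $e_i$ can be chosen.

\smallskip
\emph{Step 3. The factor.}
Put $\mu_i=1/n_i-1$, and define $\varphi:\C\to\Q\cup\{\infty\}$ by
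$$\varphi(c)=\prod_i\mu_i^{\alpha_i}\qquad\text{if}\qquad c\prod_ie_i^{\alpha_i}=a,$$
where the exponents $\alpha_i\in\N_0$ are almost all zero. If there are no such exponents, put $\varphi(c)=\infty$. By cancellation and Step 2, $\varphi$ is well defined, and $\varphi(a)=1$. Extend $\varphi$ additively to $\N[\C]$, with $\infty$ absorbing. The relation
$$y\sim y'\quad\Longleftrightarrow\quad\varphi(yu)=\varphi(y'u)\ \text{ for all }u\in\C^1$$
is a semiring congruence. Let $S$ be the corresponding factor. Since $\varphi(\ell a)=\ell$ for all $\ell\in\N$, the semiring $S$ is not torsion.

If $c\in\C$ does not divide $a$, then $\varphi(cu)=\infty$ for all $u$, so $c\sim nc$ for every $n\in\N$. For the divisors of $a$ we claim that
$$c_i\sim n_i(c_i+f_i).$$
Let $u\in\C^1$. If $\varphi(c_iu)=\infty$, then both sides, multiplied by $u$, have the value $\infty$. Otherwise $c_iuw=a$ for a monomial $w$ in the $e_j$, and so $(f_iu)(e_iw)=a$. Hence $\varphi(f_iu)=\mu_i\varphi(c_iu)$, and the claim follows from $n_i(1+\mu_i)=1$. Thus the image of every element of $\C$ is divisible in $S$, and so $S$ is divisible.
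\end{proof}

\begin{theorem}\label{classification}
Let $\C$ be a commutative semigroup that is either finitely generated as an ideal (for instance, a monoid) or contained in an abelian group with countable torsion part. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Every almost-divisible factor of $\N[\C]$ is torsion.
\item[(ii)] Every divisible factor of $\N[\C]$ is idempotent.
\item[(iii)] $\C$ is thin and finitely generated as an ideal.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main-theorem}, (iii) implies (i) and (ii). If (iii) fails, then Proposition \ref{not_thin} or Proposition \ref{not_fg} gives a divisible factor that is not torsion. This factor violates both (i) and (ii).
\end{proof}

\begin{remark}
A subsemigroup of $\N_0^n(+)$ satisfies these conditions if and only if it contains $0$ or is finitely generated. Indeed, if it does not contain $0$, then induction on the sum of coordinates shows that any set generating it as an ideal generates it as a semigroup.

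For semigroups outside the two classes of Theorem \ref{classification}, condition (iii) still implies (i), but it is not necessary. For example, let $\C$ be $\N$ with the operation $\min$, and let $S$ be an almost-divisible factor of $\N[\C]$. For each $e\in\C$, the semiring $eS$ is an almost-divisible factor of $\N[e\,\C]$, and $e\,\C$ is a finite monoid. Hence the image of $e$ is torsion, and so is $S$. We do not have a criterion that covers all commutative semigroups without a unity.
\end{remark}

Finally, we turn to commutativity. The group below is an instance of Hall's construction of finitely generated soluble groups with a prescribed countable centre \cite{hall}.

\begin{example}\label{noncommutative}
Let $L$ be the free abelian group with basis $\varepsilon_i$, $i\in\Z$, and let $\sigma$ be its automorphism $\varepsilon_i\mapsto\varepsilon_{i+1}$. Define a $\sigma$-invariant map $\beta:L\times L\to\Q^+(\cdot)$, a homomorphism in each variable, by $\beta(\varepsilon_i,\varepsilon_j)=j-i$ for $j>i$ and $\beta(\varepsilon_i,\varepsilon_j)=1$ otherwise. Then $H=\Q^+\times L\times\Z$ is a group under
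$$(q,u,k)(q',u',k')=\big(qq'\beta(u,\sigma^ku'),\ u+\sigma^ku',\ k+k'\big).$$
The subgroup $\Q^+$ is central, and $H/\Q^+=L\rtimes\Z$. Put $x=(1,\varepsilon_0,0)$, $t=(1,0,1)$ and $x_n=t^nxt^{-n}$. For $n\in\N$ we have $xx_n=(n,0,0)\,x_nx$. Hence $x^{\pm1}$ and $t^{\pm1}$ generate $H$ as a semigroup.

Call $(u,k)\in L\rtimes\Z$ positive if $k>0$, or if $k=0$ and the last non-zero coordinate of $u$ is positive. This defines a total order invariant under left and right multiplication. Put
$$(q,u,k)+(q',u,k)=(q+q',u,k),$$
and let the sum of two elements with different images in $L\rtimes\Z$ be the one with the larger image. This addition is commutative and associative. Multiplication by a fixed element, on either side, preserves the order of the images and rescales the first coordinate on each fibre by a constant. So both distributive laws hold.

Thus $H$ is a parasemifield, finitely generated as a semiring, that contains $\Q^+$ with the same unity. It is divisible and not torsion. Therefore all parts of Conjecture \ref{conjecture}, as well as the theorem of \cite{parasemifields}, fail without commutativity.
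\end{example}

The introduction of \cite{monoid} asks whether a finitely generated non-commutative ring can contain $\Q$. It can: the twisted group algebra of $L\rtimes\Z$ over $\Q$, with the multiplication above, is generated as a ring by $x^{\pm1}$ and $t^{\pm1}$. This answer is not new, since every countable ring with a unity embeds in a two-generated ring with the same unity \cite{omeara}.

\end{document}
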